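# Equivalence of pebble tree transducers is undecidable

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that equivalence of total deterministic pebble tree transducers is undecidable, already for machines with one pebble that read words. The proof treats a subroutine with two entries and two exits as a morphism with two outputs, written as a pair of terms. For suitable pairs, composition computes the disjunction of equations. This lets us compile a first-order logic with counting, negation included, into equations between transducers. We also obtain undecidability over a one-letter alphabet, for composites of two macro tree transducers, and for a quadratic polyregular function followed by an HDT0L transduction.

## 1. Introduction

### 1.1. Equivalence of transducers

Two transducers are *equivalent* if they produce the same output on every input. For nondeterministic machines this is undecidable even in very simple cases [Gri68]. For deterministic ones there is a long series of positive results. It includes two-way string transducers [Gur82], top-down tree transducers [Ési80], MSO-definable tree transducers [EM06], HDT0L transductions [CK86, FR21] and top-down tree-to-string transducers [SMK18]. A survey is [Man15].

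The *pebble tree transducers* of Milo, Suciu and Vianu [MSV03] are not covered by these results. Such a machine walks over its input, marks positions with a bounded stack of pebbles, and forks whenever it outputs a branching node. The model was introduced to describe XML transformations, and it has good algorithmic properties. For instance, typechecking is decidable [MSV03, EM03].

Its equivalence problem has mostly been studied for machines that never fork and that read words. These compute the polyregular functions [Boj18, BKL19]. That special case is decidable for unary outputs [Dou21], and recent papers record it as open in general [BFS26, BLM26]. For the full deterministic model I know of no earlier result in either direction.

Here we settle the problem for the full model. It is undecidable, and remains so under all of the following restrictions at once:

- Both transducers are total and use one pebble in addition to the head.
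- The inputs are words, that is, monadic trees.
- The output alphabet has one binary symbol $d$ and one constant $e$.
- The two transducers differ only in their initial state.

The obstacle to such a result can be seen in the usual reduction from the halting problem. We would like two machines that agree on every input except an encoding of a halting run. They must therefore *agree* whenever the input contains an error, and an error typically says that *some* pair of numbers is *unequal*. But an equation between trees decomposes into a conjunction of equations between subtrees. We need to get disjunction and negation out of a setting that seems to offer neither.

### 1.2. Terms with two outputs

Shulman [Shu21] writes a morphism with several outputs as a tuple of terms in shared variables, for example

$$u:A,\ v:A\ \vdash\ \big(h_{(1)}(u,v),\,h_{(2)}(u,v)\big):(A,A).$$

Composition is simultaneous substitution, and in a free structure morphisms are compared by comparing their terms. He observes that this syntax repeats the arguments of a morphism in each of its components, so that terms can be much larger than the diagrams they denote.

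This is just the relationship between a forking transducer and its output. A subroutine with two entry states and two exit states is a small diagram. The trees that it generates from its two entries are the two components of a morphism, with the exits as variables. So instead of studying the two sides of an equation separately, we regard them as *one* morphism and compose it with others.

Here is the example that drives the paper. Write $[t_1,\dots,t_n]$ for the tree $d(t_1,d(t_2,\dots d(t_n,e)\dots))$, and consider the morphism

$$(u,v)\ \longmapsto\ \big([u,u,v,v,v],\ [u,u,u,v,v]\big).$$

Its outputs are equal exactly when its inputs are. Now replace the multiplicities $2$ and $3$ by $m$ and $n$. The outputs are then equal exactly when $u=v$ **or** $m=n$. The result is again a pair of trees, so it can be fed into another morphism of the same kind, and a long composite gives a long disjunction. Negation follows, since $m<n$ is the disjunction of the equations $m=0,\dots,m=n-1$.

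This way of representing and composing morphisms resembles that of [Shu21], whose subscript notation we borrow, but we need none of its theorems. Our terms are cartesian, so variables may be copied freely.

### 1.3. Some remarks on related work

The closest precedents use multiplication in a ring where we use composition. Benedikt, Duff, Sharad and Worrell [BDSW17] prove a lower bound for polynomial automata by multiplying a register by factors that vanish at an illegal step. Boiret, Piórkowski and Schmude [BPS18] obtain undecidability once substitution of polynomials is allowed. Turning an inequality into a product over a range of values is an idea from that line of work. Products over input positions are also basic to weighted pebble automata [BGMZ14]. What we add is a substitute for such products that lives in a free term algebra and can be generated with one pebble.

Two recent undecidability theorems concern higher-order formalisms. Xiao and Sun [XS26] treat tree equivalence of safe recursion schemes of order at most four. Bojańczyk, Fabiański and Stefański [BFS26] treat polyregular programs of higher-order type. Our machines are finite-state devices whose inputs and outputs are finite trees. Section 7.4 lists the nearby problems that our method does not reach.

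## 2. Pebble transducers

We present an input word $w\in\Sigma^*$ on a tape $\triangleright w\triangleleft$, whose **positions** are $0,\dots,|w|+1$.

**Definition 2.1.** A **$k$-pebble machine** has a finite set of states. A configuration consists of a state, a head position, and a stack of at most $k$ positions, called **pebbles**. The next action is determined by the state, the symbol under the head, the height of the stack, and the set of pebbles under the head.

A **silent action** changes the state and may do one of the following:

1. move the head one step along the tape;
2. drop a new pebble at the head;
3. lift the top pebble, provided it lies under the head.

**Definition 2.2.** A **$k$-pebble transducer** is a $k$-pebble machine with two further kinds of action.

- It may output the leaf $e$, which ends the current branch of the computation.
- It may output a node $d$ and name two states. The two subtrees of that node are computed independently from these states, each starting with the current head position and stack.

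The computation starts in the initial state, with the head on $\triangleright$ and the stack empty. The transducer is **total** if on every input the computation tree is finite and all its branches end by outputting $e$.

These are the deterministic pebble tree transducers of [EM03], restricted to monadic inputs and the output alphabet $\{d,e\}$. To see this, regard $\triangleright$ as a unary symbol and $\triangleleft$ as a constant. An initial sweep can send every monadic tree not of the form $\triangleright w\triangleleft$ to $e$. In [MSV03] the head is counted as a pebble, so our $k$ is their $k+1$.

A machine can find any of its pebbles by scanning the tape. Hence it needs no extra pebble to lift all pebbles above a given level, to move its top pebble one step to the right, or to return to $\triangleright$. We use such maneuvers without further comment.

## 3. Switches

A **term** is a finite tree built from $d$, $e$ and the variables $u,v$. We write $\equiv$ for syntactic identity. We keep the list notation of §1.2, with $[\,]=e$, and inside a list $u^m$ stands for $m$ consecutive entries $u$.

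A **morphism** $h:(A,A)\to(A,A)$ is a pair of terms $(h_{(1)},h_{(2)})$. The composite $h\circ g$ is defined by

$$(h\circ g)_{(c)}=h_{(c)}\big(g_{(1)},g_{(2)}\big)\qquad(c=1,2).$$

**Definition 3.1.** A morphism $h$ is a **switch** if $h_{(1)}(u,u)\equiv h_{(2)}(u,u)$. A switch is **collapsing** if $h_{(1)}\equiv h_{(2)}$.

**Lemma 3.2.** *Let $h$ be a switch and $U,V$ terms. Then $h_{(1)}(U,V)\equiv h_{(2)}(U,V)$ if and only if $h$ is collapsing or $U\equiv V$.*

*Proof.* If $h$ is collapsing, the claim is clear. If $U\equiv V$, substitute $U$ for $u$ in the identity of Definition 3.1.

Conversely, suppose $h$ is not collapsing. By Definition 3.1 its two components are the same tree, apart from which variable stands at each variable leaf. So there is a leaf carrying $u$ in one component and $v$ in the other. After substitution, the subterms at that address are $U$ and $V$. If the resulting terms are identical, then $U\equiv V$. ∎

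We have one family of basic switches and one more operation:

$$\mathrm{cmp}^{m,n}=\big([u^m,v^n],\ [u^n,v^m]\big),\qquad \langle h^1,\dots,h^n\rangle_{(c)}=\big[h^1_{(c)},\dots,h^n_{(c)}\big].$$

**Proposition 3.3.** *Let $g,h,h^1,\dots,h^n$ be switches.*

1. *$\mathrm{cmp}^{m,n}$ is a switch, and it is collapsing if and only if $m=n$.*
2. *$\langle h^1,\dots,h^n\rangle$ is a switch, and it is collapsing if and only if every $h^i$ is.*
3. *$h\circ g$ is a switch, and it is collapsing if and only if $h$ or $g$ is.*

*Proof.* For (1), setting $v=u$ turns both components into $[u^{m+n}]$. The components themselves are lists containing $m$ and $n$ entries $u$ respectively, with those entries first. For (2), two lists of equal length are identical exactly when their entries are.

For (3), apply Lemma 3.2 to $h$ twice. Taking $U=g_{(1)}(u,u)$ and $V=g_{(2)}(u,u)$, which are identical, shows that $h\circ g$ is a switch. Taking $U=g_{(1)}$ and $V=g_{(2)}$ gives the criterion for collapsing. ∎

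Thus, reading "collapsing" as "true", we have equality of numbers, conjunction and disjunction.

## 4. A logic of counting

We now describe the properties that we will compile into switches. A **context** is a list $\Gamma=(x_1,\dots,x_i)$ of variables ranging over positions. A machine receives the values of these variables as the bottom $i$ pebbles of its stack.

**Definition 4.1.** Let $i\le k$. A **$k$-counter** in the context $(x_1,\dots,x_i)$ is a $k$-pebble machine with two further actions: **tick**, which also changes the state, and **stop**. It is started with the head on $\triangleright$ and the stack $\vec x$.

For every input and every $\vec x$, we require that it never lifts these $i$ pebbles, and that it eventually stops with the head on $\triangleright$ and the stack $\vec x$. Its **value** is the number of ticks it performs.

We use the same letter for a counter and its value. A counter can be run on top of a taller stack by ignoring the additional pebbles. If there are $l$ of these, the result is a $(k+l)$-counter.

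Constants are counters, and so is each variable $x_j$: tick at every step from $\triangleright$ to its pebble. Counters are closed under sums, by running one after the other. They are also closed under products, at the cost of more pebbles. To compute $st$, replace each tick of $s$ by the following steps: drop a pebble at the head, run $t$, return to that pebble and lift it.

The judgment $\Gamma\vdash_k\varphi$ says that $\varphi$ is a formula in the context $\Gamma$ using at most $k$ pebbles. Its rules are these:

$$\frac{s,t\text{ are $k$-counters in }\Gamma}{\Gamma\vdash_k s=t}\qquad \frac{\Gamma\vdash_k\varphi\quad\Gamma\vdash_k\psi}{\Gamma\vdash_k\varphi\wedge\psi}\qquad \frac{\Gamma\vdash_k\varphi\quad\Gamma\vdash_k\psi}{\Gamma\vdash_k\varphi\vee\psi}$$

$$\frac{\Gamma,x\vdash_k\varphi}{\Gamma\vdash_k\forall x\,\varphi}\qquad \frac{\Gamma,x\vdash_k\varphi}{\Gamma\vdash_k\exists x\,\varphi}$$

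Formulas have their usual meaning, with quantifiers ranging over all positions of the tape. We have no rule for negation, because it is admissible.

**Proposition 4.2.** *From $\Gamma\vdash_k\varphi$ one can compute a formula $\Gamma\vdash_{2k+1}\psi$ equivalent to $\neg\varphi$.*

*Proof.* By De Morgan's laws it suffices to negate an equation $s=t$, and hence to express $s<t$. Let the context be $\vec x=(x_1,\dots,x_i)$.

Fix a state $q$ of $t$ and a number $l\le k-i$. Values for new variables $y_0,\dots,y_l$ then specify a configuration $\kappa$ of $t$, with state $q$, head position $y_0$ and stack $(\vec x,y_1,\dots,y_l)$.

A machine simulating $t$ on top of the stack $(\vec x,y_0,\dots,y_l)$ can recognize when the simulation is in configuration $\kappa$. It sees the state, the stack height, and whether the head is on $y_0$. If these are right, it compares the remaining pebbles by scanning the tape, and then returns to $y_0$.

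Define a counter $t_{q,l}$ in the context $(\vec x,y_0,\dots,y_l)$ as follows. It first simulates $t$ silently, to find out whether $t$ ever ticks in configuration $\kappa$.

- If so, it simulates $t$ again and performs exactly the ticks that precede that one.
- If not, it runs $s$ and then ticks once more.

This uses at most $k+l+1\le 2k+1$ pebbles.

Since $t$ is deterministic and stops, it never repeats a configuration. As $q$, $l$ and $\vec y$ vary, the values arising in the first case are therefore exactly $0,\dots,t-1$. The value in the second case is $s+1$, which never equals $s$. Hence $s<t$ is equivalent to

$$\bigvee_{q,l}\ \exists y_0\cdots\exists y_l\ (s=t_{q,l}).\qquad ∎$$

## 5. Constructing transducers from formulas

**Definition 5.1.** A **$k$-routine** in the context $\Gamma$ is a $k$-pebble transducer with **entry** states $1,2$ and **exit** states $1,2$. The exit states have no actions.

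Start it in an entry state with the head on $\triangleright$ and the stack $\vec x$. We require, for every input and every $\vec x$, that it never lifts these pebbles and that its computation tree is finite. Moreover, each branch must either output $e$, or reach an exit state with the head on $\triangleright$ and the stack $\vec x$.

Write $u$ at the leaves where exit $1$ is reached and $v$ at those where exit $2$ is reached. The tree generated from entry $c$ is then a term $h_{(c)}$. So a routine **denotes** a morphism $h$ for each input $w$ and each value of $\vec x$.

**Proposition 5.2.** *From $\Gamma\vdash_k\varphi$ one can compute a $k$-routine in $\Gamma$ that always denotes a switch, and whose switch at $(w,\vec x)$ is collapsing if and only if $\varphi$ holds there.*

*Proof.* We induct on the derivation of $\Gamma\vdash_k\varphi$, using disjoint copies of the machines involved. In each case we identify the morphism denoted, and the conclusion then follows from Proposition 3.3.

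*Equation $s=t$.* To *emit a counter to exit $c$* means to run the counter, replacing each tick by the output of a node $d$. The left child of this node lifts the pebbles above $\vec x$, returns to $\triangleright$, and takes exit $c$. The right child continues the run of the counter.

From entry $1$, the routine emits $s$ to exit $1$, then emits $t$ to exit $2$, and then outputs $e$. From entry $2$, it emits $t$ to exit $1$, then emits $s$ to exit $2$, and then outputs $e$. It denotes $\mathrm{cmp}^{s,t}$.

*Disjunction.* Let the routines for the two disjuncts denote $h$ and $g$. Identify exit $c$ of the first with entry $c$ of the second. This substitutes $g_{(1)}$ and $g_{(2)}$ for the variables of $h$, so the result denotes $h\circ g$.

*Conjunction.* From entry $c$, output a list of length two, computing its members from entry $c$ of the two given routines. Identify their corresponding exits. The result denotes $\langle h,g\rangle$.

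For the quantifiers, let $h^j$ be the switch denoted by the routine for the body when $x=j$, and put $n=|w|+1$.

*Existential quantifier.* From entry $c$, drop the pebble $x$ on $\triangleright$ and enter the body at $c$. Suppose that a branch reaches exit $c'$ of the body. If $x$ is not on $\triangleleft$, the branch moves $x$ one step to the right, returns to $\triangleright$, and enters the body at $c'$. Otherwise it lifts $x$, returns to $\triangleright$, and takes exit $c'$. The result denotes $h^0\circ h^1\circ\cdots\circ h^n$.

*Universal quantifier.* From entry $c$, place the pebble $x$ on each position in turn, and output a node $d$ each time. The left child returns to $\triangleright$ and enters the body at $c$. Whenever one of its branches reaches exit $c'$ of the body, that branch lifts $x$, returns to $\triangleright$, and takes exit $c'$. The right child proceeds to the next position, or outputs $e$ if there is none. The result denotes $\langle h^0,\dots,h^n\rangle$.

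In both quantifier cases the pebble $x$ only moves to the right, so the computation tree is finite. No case uses a pebble beyond those counted in the judgment. ∎

**Theorem 5.3.** *From a sentence $\vdash_k\varphi$ one can compute total $k$-pebble transducers $M_1,M_2$, differing only in their initial state, such that*

$$M_1(w)=M_2(w)\quad\Longleftrightarrow\quad w\text{ satisfies }\varphi.$$

*Proof.* Take the routine of Proposition 5.2. Make exit $1$ output $e$ and exit $2$ output $d(e,e)$, and let $M_c$ start at entry $c$. If the routine denotes $h$ on the input $w$, then $M_c(w)=h_{(c)}(e,d(e,e))$. Since $e\not\equiv d(e,e)$, Lemma 3.2 shows that the outputs agree exactly when $h$ is collapsing. ∎

## 6. Undecidability with one pebble

It remains to find a sentence with one pebble that detects an incorrect computation.

Let $\Sigma=\{a,b,\#\}$. Every word has a unique decomposition $w=B_0\#B_1\#\cdots\#B_m$ into **blocks** $B_j\in\{a,b\}^*$. We take $B_{-1}$ and $B_{m+1}$ to be empty, and we write $|B|_a$ for the number of $a$'s in $B$.

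**Definition 6.1.** The word $w$ is **matched** if $|B_j|_b=|B_{j+1}|_a$ for all $-1\le j\le m$.

We use the following theorem of Conway [Con87]. A *FRACTRAN program* is a finite list of positive fractions $p_i/q_i$ in lowest terms. It sends a positive integer $n$ to $np_i/q_i$, where $i$ is least such that $q_i\mid n$, and it halts if there is no such $i$. Whether a given program eventually halts from a given $n_0\ge1$ is a $\Sigma^0_1$-complete problem.

**Lemma 6.2.** *Given a program and $n_0$, one can compute a regular language $R\subseteq\Sigma^*$ that contains a matched word if and only if the program halts from $n_0$.*

*Proof.* Let $R$ consist of the words with $m\ge1$ such that:

- $B_0=b^{n_0}$;
- for $0<j<m$, we have $B_j=(a^{q_i}b^{p_i})^r$ for some $i$ and some $r\ge1$, where none of $q_1,\dots,q_{i-1}$ divides $rq_i$;
- $B_m=a^n$, where $n\ge1$ is divisible by no $q_i$.

These conditions are regular. The middle blocks are exactly the encodings of single steps: the program sends $|B_j|_a$ to $|B_j|_b$. Being matched says that the first step starts at $n_0$, that each later step starts where the previous one ended, and that the number finally reached is $n$. Such a word exists exactly when the program halts from $n_0$. ∎

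Define two counters $s,t$ in the context $(x)$ by the following table.

| Symbol at $x$ | Value of $s$ | Value of $t$ |
|---|---|---|
| $b$, in block $B_j$ | number of $b$'s after $x$ in $B_j$ | $\lvert B_{j+1}\rvert_a$ |
| $a$, in block $B_j$ | number of $a$'s before $x$ in $B_j$ | $\lvert B_{j-1}\rvert_b$ |
| any other | $0$ | $1$ |

Each value is obtained by finding $x$ and scanning in one direction from there. No pebble other than $x$ is needed, so $s$ and $t$ are $1$-counters.

**Lemma 6.3.** *A word satisfies $\exists x\,(s=t)$ if and only if it is not matched.*

*Proof.* As $x$ ranges over the $b$'s of $B_j$, the counter $s$ takes exactly the values $0,\dots,|B_j|_b-1$. So one of these positions satisfies $s=t$ if and only if $|B_{j+1}|_a<|B_j|_b$. In the same way, one of the $a$'s of $B_{j+1}$ satisfies $s=t$ if and only if $|B_j|_b<|B_{j+1}|_a$. No other position satisfies $s=t$. ∎

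**Theorem 6.4.** *Equivalence of total deterministic $1$-pebble tree transducers is undecidable. More precisely, it is $\Pi^0_1$-complete, even for transducers from $\{a,b,\#\}^*$ to trees over $\{d,e\}$ that differ only in their initial state.*

*Proof.* The problem is in $\Pi^0_1$, since the two outputs can be computed and compared on each input.

For hardness, take $R$ from Lemma 6.2. Let $\chi_R$ be the counter that runs a finite automaton for $R$ and ticks once if it accepts. Then

$$\vdash_1\ (\chi_R=0)\ \vee\ \exists x\,(s=t).$$

By Lemma 6.3, this sentence fails exactly on the matched words of $R$. The transducers given by Theorem 5.3 are therefore equivalent if and only if the program does not halt. ∎

**Corollary 6.5.** *There is no sound and complete, recursively enumerable proof system for equivalence of $1$-pebble tree transducers. Nor is there a computable bound, in terms of two inequivalent such transducers, on the size of the smallest input on which they differ.*

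*Proof.* Either would make the problem in Theorem 6.4 decidable. ∎

**Remark 6.6.** On an input of length $n$, the switch used above is a composite of $n+3$ comparisons, each consisting of lists of length $O(n)$. The outputs thus have height $O(n^2)$ and size $2^{O(n\log n)}$.

## 7. Further examples

### 7.1. One input letter

With more pebbles, the input can be just a number.

**Theorem 7.1.** *There is a $k$ such that equivalence of total deterministic $k$-pebble tree transducers is undecidable over a one-letter input alphabet.*

*Proof.* By the Davis–Putnam–Robinson–Matiyasevich theorem [Mat93], there are fixed polynomials $P,Q\in\mathbb N[c,x_1,\dots,x_m]$ for which it is undecidable, given $c\in\mathbb N$, whether $P(c,\vec x)=Q(c,\vec x)$ has a solution in $\mathbb N^m$.

For each $c$, both sides are counters in the context $\vec x$. The number of pebbles they need is independent of $c$, since constants cost only states. Proposition 4.2 therefore gives a sentence equivalent to

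$$\forall x_1\cdots\forall x_m\ \neg\big(P(c,\vec x)=Q(c,\vec x)\big),$$

again with a number of pebbles independent of $c$. It holds on $a^n$ exactly when there is no solution with all entries at most $n+1$. Now apply Theorem 5.3. ∎

### 7.2. Macro tree transducers

A total deterministic **macro tree transducer** [EV85] is a finite system of functions defined by structural recursion on an input tree. The functions may take output trees as additional parameters, and their calls may be nested. We regard words as monadic trees, with the first letter at the root.

Consider the following fixed system, in which $y$ and $r$ are parameters:

$$\begin{aligned}
F_a(az;y,r)&=d\big(y,F_a(z;y,r)\big), & F_a(bz;y,r)&=F_a(z;y,r),\\
F_a(\#z;y,r)&=r, & F_a(\varepsilon;y,r)&=r,\\
N(az;y,r)&=N(z;y,r), & N(bz;y,r)&=N(z;y,r),\\
N(\#z;y,r)&=F_a(z;y,r), & N(\varepsilon;y,r)&=r.
\end{aligned}$$

Define $F_b$ like $F_a$, with $a$ and $b$ exchanged. Thus $F_b$ prefixes the list $r$ with one $y$ for each $b$ in the first block. Similarly, $N$ prefixes it with one $y$ for each $a$ in the second block. Finally, put

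$$\begin{aligned}
T_1(bz)&=F_b\big(z;\,T_1(z),\,N(z;T_2(z),e)\big), & T_1(\varepsilon)&=e,\\
T_2(bz)&=N\big(z;\,T_1(z),\,F_b(z;T_2(z),e)\big), & T_2(\varepsilon)&=d(e,e),
\end{aligned}$$

and $T_c(az)=T_c(\#z)=T_c(z)$ for $c=1,2$.

**Theorem 7.2.** *It is undecidable whether the fixed macro tree transducers $T_1$ and $T_2$ agree on a given linear context-free language. Equivalence is also undecidable for composites of two total deterministic macro tree transducers.*

*Proof.* Say that a word has a **surplus** if $|B_j|_b>|B_{j+1}|_a$ for some $j$. At each letter $b$, the rules apply $\mathrm{cmp}^{s,t}$ to the pair $(T_1(z),T_2(z))$, with $s,t$ as in the first row of the table in §6. By Lemma 3.2, Proposition 3.3 and the proof of Lemma 6.3, the transducers agree exactly on the words with a surplus.

Let $\bar w$ be the reverse of $w$ with $a$ and $b$ exchanged. The blocks of $w\#\#\bar w$ are

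$$B_0,\dots,B_m,\ \varepsilon,\ \bar B_m,\dots,\bar B_0,$$

so this word has a surplus if and only if $w$ is not matched. The language $\{w\#\#\bar w: w\in R\}$ is linear context-free, and Lemma 6.2 gives the first claim.

For the second claim, take a complete deterministic automaton for $R$, with initial state $q_0$. Define a macro tree transducer with monadic output by

$$C_q(\sigma z;y)=\sigma\,C_{q\cdot\sigma}(z;\bar\sigma y),\qquad
C_q(\varepsilon;y)=\begin{cases}\#\#\,y&\text{if $q$ is accepting,}\\ \#\#b\#\#\,y&\text{otherwise,}\end{cases}$$

and let $C(w)=C_{q_0}(w;\varepsilon)$. If $w\in R$, then $C(w)=w\#\#\bar w$. Otherwise $C(w)$ has a surplus at the inserted block $b$. Hence $T_1\circ C=T_2\circ C$ if and only if $R$ contains no matched word. ∎

### 7.3. String outputs

Comparisons also work in a free monoid. For words $U,V$ we have

$$U^mV^n=U^nV^m\quad\Longleftrightarrow\quad m=n\ \text{ or }\ U=V.\tag{7.1}$$

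Indeed, if $m>n$, then cancelling $U^n$ on the left and $V^n$ on the right leaves $U^{m-n}=V^{m-n}$, which forces $U=V$. The case $m<n$ is symmetric, and the converse is clear.

Consider a machine that reads a word over $\{\alpha,\beta,\gamma,\omega\}$ from left to right. It has four word-valued registers, initially $(U,V,U',V')=(0,1,\varepsilon,\varepsilon)$, and it updates them as follows:

$$\begin{aligned}
\alpha&:\ U'\leftarrow U'U, & \beta&:\ (U',V')\leftarrow(U'V,\ V'U),\\
\gamma&:\ V'\leftarrow V'V, & \omega&:\ (U,V,U',V')\leftarrow(U',V',\varepsilon,\varepsilon).
\end{aligned}$$

Let $G_1$ and $G_2$ return the final values of $U$ and $V$ respectively. These are copyful streaming string transducers, or equivalently HDT0L transductions [FR21].

**Theorem 7.3.** *It is undecidable, given a string-to-string function $f$ computed by a $1$-pebble transducer, whether $G_1\circ f=G_2\circ f$.*

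*Proof.* Reading $\alpha^m\beta^n\gamma^m\omega$ with $U'=V'=\varepsilon$ replaces $(U,V)$ by $(U^mV^n,U^nV^m)$ and empties $U'$ and $V'$ again.

Let $f(w)$ consist of this code for the pair $(\chi_R,0)$, followed by the code for the pair $(s,t)$ at each position $x$ in turn. One pebble suffices to compute $f$, so it is a polyregular function of at most quadratic growth. By (7.1), we have $G_1(f(w))=G_2(f(w))$ exactly when one of these pairs has equal entries. By Lemma 6.3 this fails exactly for the matched words of $R$, and Lemma 6.2 completes the proof. ∎

### 7.4. Limits of the method

A comparison copies the remainder of the computation into many branches. Our argument therefore says nothing about machines that never fork, and so nothing about equivalence of polyregular functions themselves.

It also needs both rows of the table in §6, which look in opposite directions from a marked position. A single macro tree transducer gave us only the first row. Engelfriet's equivalence problem for such transducers [Eng80] is thus not addressed here, nor is the case of tree transducers with no pebbles.

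Finally, the bound in Remark 6.6 is slightly more than exponential, so we do not obtain undecidability for the expregular functions of [CLO26].
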